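\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kh}{\mathfrak{k}_H}
\newcommand{\ph}{\mathfrak{p}_H}
\newcommand{\bl}{\bullet}
\newcommand{\bs}{\backslash}

\title{An elementary proof of Morita's obstruction to\\
compact Clifford--Klein forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morita proved that if a homogeneous space $G/H$ of reductive type has a
compact Clifford--Klein form, then the cohomology of its compact dual
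$G_U/H_U$ injects into that of $G_U/K_H$. We give a short proof that
writes down a left inverse on differential forms. It uses the Cartan
decomposition, the implicit function theorem and Stokes' formula. It needs
no spectral sequence, no Poincar\'e duality theorem, and no comparison of
invariant forms with de Rham cohomology.
\end{abstract}

\section{Introduction}

A Clifford--Klein form of a homogeneous space $G/H$ is a quotient manifold
$\Gamma \bs G/H$, where $\Gamma \subset G$ is a discrete subgroup whose
action on $G/H$ is properly discontinuous and free. The following problem
remains open in general.

\begin{prob}[Kobayashi \cite{Kob89}]
Determine the homogeneous spaces of reductive type that have a compact
Clifford--Klein form.
\end{prob}

For compact $H$ such forms exist, by Borel \cite{Bor63}. For non-compact
$H$ there are many obstructions; Kassel--Morita--Tholozan \cite{KMT} give a
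recent account. Those based on invariant differential forms go back to
Kobayashi--Ono \cite{KO} and Benoist--Labourie \cite{BL}. This paper
concerns the following one.

\begin{thm}[Morita {\cite[Theorem 1.3]{Mor15}}]\label{thm:main}
Let $G/H$ be of reductive type, with the notation of
Convention~\ref{conv}, and let $\pi : G_U/K_H \to G_U/H_U$ be the
projection. If $G/H$ has a compact Clifford--Klein form, then
\[
\pi^\ast : H^\bl(G_U/H_U; \C) \to H^\bl(G_U/K_H; \C)
\]
is injective.
\end{thm}

The theorem rules out, for example, $SL(p+q,\R)/SO(p,q)$ with $p,q$ odd
\cite{Mor15}, and it implies Kobayashi's rank conjecture \cite{Mor19}.

The key to our proof is a single formula. Minimizing an explicit convex
function along the $H$-orbits produces a compact submanifold
$\Sigma \subset \Gamma \bs G$. We define a left-invariant form $\tau$ on
the compact group $G_U$ by
\[
\int_{G_U} \beta \wedge \tau = \int_\Sigma \beta
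\qquad \text{for all left-invariant $\beta$ of degree $\dim \Sigma$}.
\]
This form descends to a closed form on $G_U/K_H$ with non-zero integral
over the fibres of $\pi$. Multiplying by $\tau$ and integrating over the
fibres then undoes $\pi^\ast$, up to a constant.

\begin{rem}
The earlier proofs are as follows.
\begin{itemize}
\item Morita \cite{Mor15} transfers cohomology classes from the compact
duals to $\Gamma \bs G/H$ and $\Gamma \bs G/K_H$. Three cohomological
theorems enter. The transfer is defined because invariant forms compute the
cohomology of a compact homogeneous space \cite{CE}. It is injective for
$\Gamma \bs G/H$ by \cite[Proposition 3.9]{KO}, which rests on Poincar\'e
duality. Finally, the two quotients have the same cohomology, by the
Leray--Serre spectral sequence.
\item In \cite{Mor17a} the argument is streamlined by treating the top
degree first, and is extended to non-reductive groups. To reach
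Theorem~\ref{thm:main} it still uses the theorem on invariant forms,
Poincar\'e duality, and the invariance of cohomology under bundles with
contractible fibre.
\item Tholozan \cite{Tho} and Morita \cite{Mor17b} prove stronger
obstructions. They also use the cohomological dimension of $\Gamma$,
computed by a spectral sequence.
\end{itemize}
The proof below uses none of these results. It treats all degrees at once,
never considers the cohomology of a Clifford--Klein form, and does not need
the action of $\Gamma$ to be free. The origins of its ideas are recorded in
Section~\ref{sec:remarks}.
\end{rem}

\section[Preliminaries and proof of Theorem 1.2]{Preliminaries and proof
of Theorem~\ref{thm:main}}

Our standing assumptions are those of \cite{Mor15}.

\begin{conv}\label{conv}
The reductive groups $H \subset G$ are closed subgroups of $GL(N,\R)$, both
stable under transposition, and $H$ is connected. The connected subgroups
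$H_\C \subset G_\C$ of $GL(N,\C)$ with Lie algebras $\h_\C \subset \g_\C$
are assumed closed. Their compact connected real forms are
$H_U = H_\C \cap U(N)$ and $G_U = G_\C \cap U(N)$, and
$K_H = H \cap O(N)$.

Write $\h = \kh \oplus \ph$ for the splitting into skew-symmetric and
symmetric matrices, so that $\h_U = \kh \oplus \sqrt{-1}\,\ph$. Put
$n = \dim G$ and fix a basis $X_1, \dots, X_r$ of $\ph$. Elements of $\g$
are viewed as left-invariant vector fields on $G$, and hence as vector
fields on $\Gamma \bs G$. Differential forms have complex coefficients, and
cohomology is de Rham cohomology.
\end{conv}

We use two textbook facts.

\begin{fact}[Cartan decomposition, {\cite[Proposition 1.2]{Kna}}]
\label{fact:cartan}
The group $K_H$ is connected, and $H = \exp(\ph) K_H$.
\end{fact}

\begin{fact}[Integration over the fibre, {\cite[Chapter VII]{GHV}}]
\label{fact:fibre}
Let $\pi : E \to B$ be a smooth fibre bundle whose fibres are compact
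manifolds without boundary, oriented continuously. Then integration over
the fibres, denoted by $\pi_!$, satisfies
\[
\pi_!(\pi^\ast \alpha \wedge \omega) = \alpha \wedge \pi_! \omega,
\qquad d \pi_! \omega = \pi_! d\omega .
\]
\end{fact}

In a local trivialization with fibre $F$ and base coordinates $x$, the map
$\pi_!$ sends $\sum dx^I \wedge \omega_I$ to
$\sum (\int_F \omega_I)\, dx^I$, where the $\omega_I$ are forms on $F$
depending on $x$. So the first identity is immediate, and the second is
Stokes' formula on $F$.

From now on, $\Gamma \subset G$ is a discrete subgroup acting properly
discontinuously on $G/H$ with compact quotient.

\begin{lem}\label{lem:sigma}
There is a non-empty compact submanifold $\Sigma \subset \Gamma \bs G$
without boundary, invariant under the right action of $K_H$, such that
$T_x(\Gamma \bs G) = T_x \Sigma \oplus \ph$ for all $x \in \Sigma$.
\end{lem}

\begin{proof}
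Choose a compact set $C \subset G$ with $G = \Gamma C H$, and a compactly
supported smooth function $\chi \geq 0$ on $G/H$ equal to $1$ on $CH/H$.
With $\|g\|^2 = \operatorname{tr}(g\,{}^t\!g)$, put
\[
w(g) = \|g\|^2 + \|g^{-1}\|^2, \qquad
u(\Gamma g) = \sum_{\gamma \in \Gamma} \chi(\gamma g H)\, w(\gamma g).
\]
The sum is locally finite by proper discontinuity, so $u$ is a smooth
$K_H$-invariant function on $\Gamma \bs G$. Its sublevel sets are compact,
because those of $w$ are and $u(\Gamma g) \geq w(\gamma g)$ for some
$\gamma$. For $0 \neq X \in \ph$ we have
$X^2 w(g) = 4\|gX\|^2 + 4\|Xg^{-1}\|^2$, while the coefficients
$\chi(\gamma g H)$ are constant along $H$-orbits. Hence
\begin{equation}\label{eq:convex}
X^2 u > 0 \qquad (0 \neq X \in \ph).
\end{equation}

Let $\Sigma = \{ x : u(x) \leq u(xh) \text{ for all } h \in H \}$. This set
is closed and $K_H$-invariant, and it contains the points where $u$ attains
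its global minimum. It is compact, since every $H$-orbit meets the image of
$C$ and so $u$ is bounded on $\Sigma$. By \eqref{eq:convex} each function
$t \mapsto u(x e^{tX})$ is convex, so Fact~\ref{fact:cartan} gives
\[
\Sigma = \{ x : X_1 u(x) = \dots = X_r u(x) = 0 \}.
\]
Again by \eqref{eq:convex}, the matrix $(X_i X_j u)$ has positive definite
symmetric part and is therefore invertible. The implicit function theorem
shows that $\Sigma$ is a submanifold whose tangent spaces are complementary
to $\ph$.
\end{proof}

Put $\Lambda^p = \Lambda^p \g_\C^\ast$. An element of $\Lambda^p$ is a
left-invariant form on $G_U$. It is also a left-invariant form on $G$, and
hence a form on $\Gamma \bs G$. The operator $d$ is the same in both
interpretations, since it is determined by the bracket of $\g_\C$. So is
the contraction $\iota_Z$ for $Z \in \kh \subset \g \cap \g_U$.

\begin{lem}\label{lem:tau}
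There is $\tau \in \Lambda^r$ such that $d\tau = 0$, $\iota_Z \tau = 0$
for all $Z \in \kh$, and $\tau(X_1, \dots, X_r) \neq 0$.
\end{lem}

\begin{proof}
Take a non-zero $\nu \in \Lambda^{n-r}(\g/\ph)^\ast \subset \Lambda^{n-r}$.
By Lemma~\ref{lem:sigma} it restricts to a volume form on $\Sigma$, which
we use to orient $\Sigma$. Orient $G_U$ too. The wedge product
$\Lambda^{n-p} \times \Lambda^p \to \Lambda^n$ is a perfect pairing, and
$\int_{G_U}$ identifies $\Lambda^n$ with $\C$. So there is a unique
$\tau \in \Lambda^r$ with
\begin{equation}\label{eq:tau}
\int_{G_U} \beta \wedge \tau = \int_\Sigma \beta
\qquad (\beta \in \Lambda^{n-r}).
\end{equation}
Taking $\beta = \nu$ gives $\nu \wedge \tau \neq 0$, which means that
$\tau(X_1, \dots, X_r) \neq 0$.

Let $D$ be $d$ or $\iota_Z$, and let $\beta$ be a left-invariant form of
degree complementary to that of $D\tau$. The Leibniz rule and
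\eqref{eq:tau} give
\[
\pm \int_{G_U} \beta \wedge D\tau
= \int_{G_U} D(\beta \wedge \tau) - \int_\Sigma D\beta .
\]
For $D = d$, both terms on the right vanish by Stokes' formula. For
$D = \iota_Z$, both vanish because $Z$ is tangent to $\Sigma$, and the
forms $\beta \wedge \tau$ and $\beta|_\Sigma$ have degrees $\dim G_U + 1$
and $\dim \Sigma + 1$. As $\beta$ is arbitrary, $D\tau = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
View the form $\tau$ of Lemma~\ref{lem:tau} on $G_U$. For $Z \in \kh$ it
is killed by $\iota_Z$ and by the Lie derivative $d\iota_Z + \iota_Z d$.
Since $K_H$ is connected, $\tau$ descends to a closed $G_U$-invariant form
on $G_U/K_H$.

The fibre $H_U/K_H$ of $\pi$ has tangent space $\sqrt{-1}\,\ph$ at the base
point, and $\tau$ is non-zero on this space. Rescale $\tau$ by a complex
constant to make it real there. By $G_U$-invariance, $\tau$ now restricts
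to a real volume form on every fibre, and all fibres have the same volume.
Orient the fibres by $\tau$ and rescale again so that $\pi_! \tau = 1$.

If $\pi^\ast \alpha = d\omega$, then Fact~\ref{fact:fibre} gives
\[
\alpha = \pi_!(\pi^\ast \alpha \wedge \tau)
= \pi_!\, d(\omega \wedge \tau) = d\, \pi_!(\omega \wedge \tau).
\]
Thus $\pi^\ast$ is injective in cohomology.
\end{proof}

\section{Some remarks}\label{sec:remarks}

The proof shows that $\omega \mapsto \pi_!(\omega \wedge \tau)$ is a left
inverse of $\pi^\ast$ on the whole de Rham complex. It commutes with $d$
and with the action of $G_U$. The form $\tau$ has a concrete meaning: if
$\Omega$ spans $\Lambda^n$, then \eqref{eq:tau} says that, up to a non-zero
constant,
\begin{equation}\label{eq:flux}
\tau(Y_1, \dots, Y_r) = \int_\Sigma \iota_{Y_1} \cdots \iota_{Y_r} \Omega
\qquad (Y_1, \dots, Y_r \in \g).
\end{equation}

\begin{ex}
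Let $r = 1$. Then $\Sigma$ is a hypersurface, and $\tau(Y)$ is the flux of
the vector field $Y$ through it. Lemma~\ref{lem:tau} says that $X_1$ has
non-zero flux, while every element of $[\g, \g]$ has zero flux. This
recovers the known fact that, for instance, $SL(2,\R)/SO_o(1,1)$ has no
compact Clifford--Klein form.
\end{ex}

\begin{rem}
The same proof applies to any compact manifold $M$ locally modelled on
$G/H$, the setting of \cite{Mor17a}. Pull back $G \to G/H$ by finitely many
charts and glue the pieces by the left translations that change charts.
This gives a principal $H$-bundle $P \to M$ on which the left-invariant
forms and vector fields of $G$ are defined. Put $u = \sum_i \chi_i w_i$,
where $(\chi_i)$ is a partition of unity on $M$ subordinate to the charts
and $w_i$ is $w$ read in the $i$-th chart. Then $u$ is $K_H$-invariant and
satisfies \eqref{eq:convex}. At each point $u \geq w_i$ for some $i$ with
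$\chi_i > 0$, so the sublevel sets of $u$ are compact. The rest is
unchanged, with $P$ in place of $\Gamma \bs G$.
\end{rem}

\begin{rem}
The following ideas come from earlier work.
\begin{itemize}
\item Identifying the invariant forms of two real forms through their
common complexification, and playing a volume form against Stokes' formula,
is the method of Kobayashi--Ono \cite{KO}; see also \cite{BL}. Bringing in
$G/K_H$ is due to Morita \cite{Mor15}. Our argument is dual to his. Where
he shows that the volume form of the base stays non-exact on the total
space, we extend the volume form of the fibre to a closed form.
\item Lemma~\ref{lem:sigma} is an explicit version of the classical
reduction of a structure group to a maximal compact subgroup. When the
action is free, the preimage of any smooth section of
$\Gamma \bs G/K_H \to \Gamma \bs G/H$ would serve as $\Sigma$. Minimizing a
norm along orbits is the device of Kempf--Ness \cite{KN} and
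Richardson--Slodowy \cite{RS}.
\item For $r = 2$, expressions like \eqref{eq:flux} are known as cocycles
on Lie algebras of divergence-free vector fields, related to the
Lichnerowicz cocycle; see \cite{Viz}. Inverting a pull-back by integration
over the fibre is also classical.
\item Tholozan \cite{Tho} integrates over the fibres of a different
projection, $G/K_H \to G/K$, where $K$ is maximal compact in $G$. For
semisimple $G$ he shows that a compact Clifford--Klein form forces the
class of $H_U/K_H$ to be non-zero even in the real homology of $G_U/K$. We
do not reprove that stronger statement, and we claim no new obstruction.
Our contribution is the direct construction \eqref{eq:tau} and the
resulting proof of Theorem~\ref{thm:main}.
\end{itemize}
\end{rem}

\end{document}
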